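\documentclass[11pt]{amsart}
\usepackage{amssymb,amsmath}
\usepackage[margin=3cm]{geometry}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{thrm}{Theorem}[section]
\newtheorem{lemma}[thrm]{Lemma}
\newtheorem{cor}[thrm]{Corollary}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\sn}{\mathbb S^{n-1}}
\newcommand{\ve}{\varepsilon}
\newcommand{\cJ}{\mathcal J}
\newcommand{\cH}{\mathcal H}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}

\begin{document}

\title[Space-like unique continuation with Hardy type potential]{Space-like strong unique continuation for the heat operator with a large Hardy type potential}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Banerjee, Garofalo and Manna proved that a solution of
\[
|\Delta u-u_t|\le \frac{M}{|x|^2}|u|
\]
is trivial if it vanishes to infinite order along the whole axis $x=0$. We show that the finite order $M+O((1+M)^{3/4})$ along the axis, together with infinite order at a single time $t_0$, already forces $u(\cdot,t_0)\equiv 0$. The size of $M$ is unrestricted. Counterexamples in every dimension $n\ge2$ show that the leading term $M$ is sharp for complex solutions, and sharp up to a constant factor for real ones.
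\end{abstract}

\maketitle

\section{Introduction}

This paper concerns the strong unique continuation property (sucp) for real or complex solutions of the scale invariant inequality
\begin{equation}\label{par}
|\Delta u-u_t|\le \frac{M}{|x|^2}\,|u|\qquad\text{in } B_R\times(0,T),
\end{equation}
where $B_R\subset\R^n$, $n\ge2$, and $M>0$ is arbitrary. We say that $u$ \emph{vanishes to order $K$ along the axis} if
\begin{equation}\label{axis}
\int_{B_r\times(0,T)}|u|^2=O(r^{n+2K})\qquad\text{as } r\to0 .
\end{equation}
Banerjee, Garofalo and Manna \cite[Theorem 1.2]{BGM} proved that $u\equiv0$ if \eqref{axis} holds for \emph{every} $K$. Their theorem is the critical case of a result of Vessella \cite{V}, and the parabolic version of those of Pan \cite{Pa} and Regbaoui \cite{R}. Banerjee, Ganguly and Ghosh \cite{BGG} extended it to Lipschitz principal parts, with the same vanishing hypothesis.

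For bounded potentials one time level is enough. Call $u(\cdot,t_0)$ \emph{flat} if
\[
\int_{B_r}|u(x,t_0)|^2dx=O(r^k)\qquad\text{for every } k .
\]
The space-like sucp of Escauriaza and Fern\'andez \cite{EF} and Alessandrini and Vessella \cite{AV} says that a flat time slice is identically zero. For unbounded potentials see \cite{E,EV,KT} and the recent quantitative results in \cite{ABG}. The results of this kind that reach the inverse square potential restrict its size. Jeong, Lee and Ryu \cite{JLR} treat solutions vanishing to infinite order in space and time when $n\ge3$ and the potential is small in $L^\infty_tL^{n/2,\infty}_x$. Felli and Primo \cite{FP} treat subcritical perturbations of a time-independent homogeneous potential which obeys a Hardy type bound.

We show that for large $M$ the space-like sucp is false, but that it is restored by a \emph{finite} order of vanishing along the axis, and we find this order asymptotically. The main tool is a Carleman estimate with two parameters. The parameter $\beta$ measures the singularity of the weight on the axis and will stay fixed, while $\alpha$ will tend to infinity.

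\begin{thrm}\label{carl}
There are absolute constants $C_0$ and $\beta_0>C_0^4$ with the following property. For every $\beta\ge\beta_0$ in $\frac{n+1}2+\Z$ there is a function $W_\beta$ on $(0,\infty)$, with $1\le W_\beta(\rho)\le C_\beta(1+\rho^{-2\beta})$, such that for all $\alpha\ge\beta^2$ in $\frac{n+1}2+\Z$ and all $u\in C_0^\infty((\R^n\setminus\{0\})\times(-\infty,0))$,
\begin{equation}\label{est}
(\beta-C_0\beta^{3/4})^2\int \Phi\,\frac{|u|^2}{|x|^2}\,dxdt\le\int\Phi\,|x|^2|\Delta u-u_t|^2\,dxdt ,
\end{equation}
where
\[
\Phi(x,t)=W_\beta\Big(|x|\sqrt{\tfrac{\alpha}{2|t|}}\Big)\,|t|^{-\alpha}e^{-\frac{|x|^2}{4|t|}} .
\]
\end{thrm}

From it we derive our main result.

\begin{thrm}\label{main}
There is an absolute constant $C_1$ such that the following holds for all $M,R,T>0$. Let $u\in H^{2,1}_{loc}$ solve \eqref{par} and vanish along the axis to some order
\begin{equation}\label{K}
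K\ge M-\frac n2+C_1(1+M)^{3/4}.
\end{equation}
If $u(\cdot,t_0)$ is flat for some $t_0\in(0,T)$, then $u(\cdot,t_0)\equiv0$ in $B_R$.
\end{thrm}

This contains \cite[Theorem 1.2]{BGM}: if \eqref{axis} holds for every $K$, then almost every slice is flat by Fubini's theorem. Since $K$ is finite and does not depend on the time interval, we also get a statement with no assumption along the axis and no uniformity in $t$.

\begin{cor}\label{baire}
For any solution $u\in H^{2,1}_{loc}$ of \eqref{par}, the times $t$ at which $u(\cdot,t)$ is flat but not identically zero form a set of first category. In particular, if $u(\cdot,t)$ is flat for all $t$ outside a set of first category, then $u\equiv0$.
\end{cor}

The hypothesis \eqref{K} cannot be removed, nor can its leading term be lowered.

\begin{thrm}\label{sharp}
Let $K\ge2$ be an integer and $M=K+\frac n2$. There is a complex solution $u\in H^{2,1}_{loc}$ of \eqref{par} in $B_{1/2}\times(0,1)$ such that $|u(x,t)|\le C|x|^K$, and $u(\cdot,\frac12)$ is flat but does not vanish identically in any ball $B_r$. There is also a real solution with these properties for $M=C(n)K$.
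\end{thrm}

Let $K^*(M)$ be the infimum of the orders $K$ for which the conclusion of Theorem \ref{main} holds. For $M\ge2+\frac n2$ the two theorems give
\[
M-\frac n2-1\le K^*(M)\le M-\frac n2+C_1(1+M)^{3/4},
\]
so that $K^*(M)/M\to1$ as $M\to\infty$. We do not know whether the remainder can be made bounded. For real solutions we obtain the optimal linear growth in $M$, but not the optimal constant.

Theorems \ref{carl}, \ref{main} and \ref{sharp} are proved in Sections \ref{s2}, \ref{s3} and \ref{s4} respectively. The passage from a Gaussian Carleman estimate to the resolvent of the Hermite operator is due to Escauriaza \cite{E} and Escauriaza and Vega \cite{EV}. Near the axis we use the spectral gap on $\sn$, as in \cite{Pa,R,BGM}. The new points are the weight $W_\beta$, which joins these two mechanisms with no loss in the leading constant, and the resolvent bound in Lemma \ref{high}.

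\section{Proof of Theorem \ref{carl}}\label{s2}

We write $P=\Delta-\partial_t$, $r=|x|$, $\omega=x/r$ and $a=\frac{n-2}2$. The class $H^{2,1}_{loc}$ consists of the $u$ with $u,\nabla u,\nabla^2u,u_t\in L^2_{loc}$. In this section $C,c$ are positive absolute constants, and $\beta_0$ is taken as large as needed. For $t<0$ put
\begin{equation}\label{var}
\rho=e^s=r\sqrt{\frac{\alpha}{2|t|}},\qquad z=\frac{r^2}{4|t|}=\frac{\rho^2}{2\alpha},\qquad\sigma=\log|t| .
\end{equation}
Then $r\partial_r=\partial_s$ and $r^2\partial_t=2z\partial_s-4z\partial_\sigma$. If $u=r^{-a}|t|^{\frac{\alpha-1}2}e^{z/2}v(s,\omega,\sigma)$, it follows that
\begin{equation}\label{conj}
r^2Pu=r^{-a}|t|^{\frac{\alpha-1}2}e^{z/2}\big(v_{ss}+(\rho^2-z^2-a^2+\Delta_{\sn})v+4zv_\sigma\big).
\end{equation}
On spherical harmonics of degree $\ell$ we have $a^2-\Delta_{\sn}=\nu^2$, with $\nu=\ell+a$. A Fourier transform in $\sigma$ thus leads to the operators
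\[
Lv=v''+Qv+i\tau zv,\qquad Q=\rho^2-z^2-\nu^2,\qquad\tau\in\R .
\]
A prime denotes $d/ds$, and $\|\cdot\|$, $\langle\cdot,\cdot\rangle$ refer to $L^2(\R,ds)$ unless otherwise stated.

\begin{lemma}\label{energy}
If $v\in C_0^\infty(\R)$ and $k$ is smooth and real, then
\[
\int k|v'|^2=\int\Big(kQ+\frac{k''}2\Big)|v|^2-\re\int k\,\bar v\,Lv .
\]
\end{lemma}

\begin{proof}
Multiply $Lv$ by $k\bar v$, take real parts and integrate by parts twice.
\end{proof}

\begin{proof}[Proof of Theorem \ref{carl}]
\emph{Step 1: reduction to one variable.} Write $W=W_\beta$ and $\|v\|_W=\|W^{1/2}v\|$. We have $\Phi r^{-2}|u|^2dxdt=W|v|^2\,ds\,d\omega\,d\sigma$. By \eqref{conj} and Plancherel's theorem, it is enough to find $W$, depending only on $\beta$, such that
\begin{equation}\label{goal}
(\beta-C_0\beta^{3/4})\|v\|_W\le\|Lv\|_W,\qquad v\in C_0^\infty(\R),
\end{equation}
for all $\tau\in\R$ and all $\nu\ge0$ with $\alpha-\nu,\ \beta-\nu\in\frac12+\Z$. Set
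\[
\ve=\beta^{-1/4},\qquad s_j=\log\beta-j\ve,
\]
and, for $s\le s_1$,
\[
g=\sqrt{\beta^2-\rho^2},\qquad\phi(s)=\int_{s_5}^sg .
\]

\emph{Step 2: the region near the axis.} We claim that
\begin{equation}\label{inner}
\|e^{-\phi}Lv\|\ge(\beta-C\beta^{3/4})\|e^{-\phi}v\|\qquad\text{if }\operatorname{supp}v\subset(-\infty,s_1].
\end{equation}
Here $z\le\frac12$, so we may replace $L$ by $L+z^2$. With $w=e^{-\phi}v$ we have $e^{-\phi}(L+z^2)v=Sw+Aw$, where
\[
Sw=w''+mw,\qquad m=\beta^2-\nu^2,\qquad Aw=2gw'+g'w+i\tau zw .
\]
The operator $A$ is antisymmetric, so $\re\langle mw,Aw\rangle=0$. Integrating by parts and using $z'=2z$, we find
\begin{align*}
2\re\langle w'',2gw'+g'w\rangle&=-4\int g'|w'|^2+\int g'''|w|^2,\\
2\re\langle w'',i\tau zw\rangle&=-4\re\langle w',i\tau zw\rangle
=-4\re\langle w',Aw\rangle+8\int g|w'|^2-2\int g''|w|^2 .
\end{align*}
Therefore
\[
\|Sw+Aw\|^2=\|Sw\|^2+\|Aw-2w'\|^2+\int(8g-4g'-4)|w'|^2+\int(g'''-2g'')|w|^2 .
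\]
Now $8g-4g'=4(g+\beta^2/g)\ge8\beta$, and $|g''|+|g'''|\le C\beta\ve^{-5/2}\le C\beta^{7/4}$. Hence
\[
\|Sw+Aw\|^2\ge\|Sw\|^2+2\beta\|w'\|^2-C\beta^{7/4}\|w\|^2 .
\]
Since $|\beta-\nu|\ge\frac12$, we have $|m|\ge m_0:=\beta-\frac14$. It follows that $(m-\xi^2)^2+2\beta\xi^2\ge m_0^2$ for all real $\xi$. Indeed, this is clear if $m<0$ or $\xi^2\ge m_0$, and otherwise the left side is at least $(m_0-\xi^2)^2+2m_0\xi^2$. Plancherel's theorem now gives \eqref{inner}.

\emph{Step 3: the region away from the axis.} We claim that
\begin{equation}\label{outer}
\|Lv\|\ge(\beta-C\beta^{3/4})\|v\|\qquad\text{if }\operatorname{supp}v\subset[s_8,\infty).
\end{equation}
Let $b=e^{s_9}\ge\beta-9\beta^{3/4}$, and suppose first that $\nu\le b$. By complex conjugation we may assume $\theta:=\tau b/(2\alpha)\ge0$. If $\theta\ge1$, then $\im\langle Lv,v\rangle=\int\tau z|v|^2\ge b\|v\|^2$ and we are done. For $\theta<1$ we use the multiplier $hv'+ipv$, where
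\[
h=\frac{b^2}{\rho^2-b^2},\qquad p=b\sqrt{1+h}.
\]
On $[s_8,\infty)$ we have $0<h\le1/\ve$, and with $d=b^2-\nu^2\ge0$,
\begin{equation}\label{rel}
h'=-2h(1+h),\quad p'=-hp,\quad Q=\frac{b^2}h+d-z^2,\quad\frac{\tau zh^2}p=\theta h\sqrt{1+h}.
\end{equation}
Writing $J=\im(\bar vv')$ and integrating by parts, we obtain
\begin{align*}
\|Lv\|^2&\ge2\re\langle Lv,hv'+ipv\rangle-\|hv'+ipv\|^2\\
&=\int\Big[-(h'+h^2)|v'|^2-\big((hQ)'+p^2\big)|v|^2-2(p'+hp)J+2\tau z\big(p|v|^2+hJ\big)\Big].
\end{align*}
The third term vanishes. In the last one we use $2hJ\ge-p|v|^2-h^2|v'|^2/p$. The coefficient of $|v'|^2$ then becomes $k=2h+h^2-\theta h\sqrt{1+h}$, and Lemma \ref{energy} yields
\[
\|Lv\|^2\ge\int\Big(E+\frac{k''}2\Big)|v|^2-\re\int k\,\bar v\,Lv,\qquad E=kQ-(hQ)'-p^2+\tau zp .
\]
By \eqref{rel},
\[
E=b^2+d\big(4h+3h^2-\theta h\sqrt{1+h}\big)-3z^2h^2+\frac{\tau z}p(b^2+z^2h^2)\ge b^2-3z^2h^2 .
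\]
Moreover $zh=b^2(1+h)/(2\alpha)\le1/\ve$, $|k|\le C\ve^{-2}$ and $|k''|\le C\ve^{-4}$. Thus
\[
\|Lv\|^2\ge(b^2-C\beta)\|v\|^2-C\beta^{1/2}\|v\|\,\|Lv\|,
\]
which proves \eqref{outer} for $\nu\le b$. For $\nu>b$ it follows from the next lemma, which we prove at the end of the section.

\begin{lemma}\label{high}
If $\nu\ge1$ and $\alpha-\nu\in\frac12+\Z$, then $\|Lv\|\ge(\nu-\frac14)\|v\|$ for all $\tau\in\R$ and $v\in C_0^\infty(\R)$.
\end{lemma}

\emph{Step 4: joining the two estimates.} Choose smooth $0\le\chi_1,\chi_2\le1$ with $|\chi_i^{(j)}|\le C\ve^{-j}$ for $j=1,2$, such that
\[
\chi_1=1\text{ for }s\le s_3,\quad\chi_1=0\text{ for }s\ge s_2,\qquad\chi_2=0\text{ for }s\le s_8,\quad\chi_2=1\text{ for }s\ge s_7 .
\]
Define $W=\chi_1^2e^{-2\phi}+\chi_2^2$. Since $\phi(s)-\beta s$ is bounded as $s\to-\infty$, we have $1\le W\le C_\beta(1+\rho^{-2\beta})$. Apply \eqref{inner} to $\chi_1v$ and \eqref{outer} to $\chi_2v$. The triangle inequality in $L^2\oplus L^2$ gives
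\begin{equation}\label{glue}
(\beta-C\beta^{3/4})\|v\|_W\le\|Lv\|_W+\|e^{-\phi}(2\chi_1'v'+\chi_1''v)\|+\|2\chi_2'v'+\chi_2''v\| .
\end{equation}
As $Q\le\beta^2$ for $s\le s_1$, Lemma \ref{energy} with a cutoff function $k$ shows that
\[
\int_{s_{j+1}}^{s_j}|v'|^2\le C\int_{s_{j+2}}^{s_{j-1}}\big(\beta^2|v|^2+|Lv|^2\big),\qquad j=2,\ 7 .
\]
We also have $g\ge c\beta\ve^{1/2}$ for $s\le s_1$. Hence $e^{-2\phi}\le e^{-c\beta^{5/8}}W$ on $[s_4,s_1]$, in fact $e^{-2\phi}\le e^{-c\beta^{5/8}}$ there, and $1\le e^{-c\beta^{5/8}}W$ on $[s_9,s_6]$. The last two terms in \eqref{glue} are therefore at most $\beta^{-1}(\|v\|_W+\|Lv\|_W)$, and \eqref{goal} follows.
\end{proof}

Lemma \ref{high} is an estimate of Kato--Yajima type \cite{KY,BPST} for the radial Hermite operator. We need its precise constant. For real energies this can be read off from the spectrum, and an averaging argument then carries it to complex energies.

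\begin{proof}[Proof of Lemma \ref{high}]
Let $y=\sqrt z$. In this proof we work in $L^2((0,\infty),y\,dy)$. For $\mu>0$ let $H_\mu$ be the Friedrichs extension of $-\partial_y^2-y^{-1}\partial_y+\mu^2y^{-2}+y^2$. The Laguerre functions form an orthonormal basis of eigenfunctions, with eigenvalues $2\mu+2+4j$, $j=0,1,\dots$. The form domain $\mathcal D$ does not depend on $\mu$, and multiplication by $y^{-1}$ is bounded from $\mathcal D$ to $L^2$ and from $L^2$ to $\mathcal D^*$. Thus
\[
F(\zeta)=y^{-1}(H_\nu-2\nu-2-4\zeta)^{-1}y^{-1}
\]
is bounded on $L^2$ for $\zeta\ne0,1,\dots$. For every $f\in L^2$ the eigenfunction expansion gives
\begin{equation}\label{exp}
\langle F(\zeta)f,f\rangle=\sum_{j\ge0}\frac{c_j}{j-\zeta},\qquad c_j\ge0,\qquad\sum_{j\ge0}\frac{c_j}{1+j}<\infty .
\end{equation}
Since $L=-y^2(H_\nu-2\alpha-i\tau)$ and $ds=dy/y$, we have to prove that
\begin{equation}\label{F}
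\|F(\zeta)\|\le N:=(\nu-\tfrac14)^{-1}\qquad\text{whenever }\re\zeta\in\Gamma:=\tfrac14+\tfrac12\Z .
\end{equation}

Suppose first that $\zeta\in\Gamma$. For real $\kappa$ with $|\kappa|<\nu-\frac14$ we have $H_\nu+\kappa y^{-2}=H_\mu$ as forms, with $|\mu-\nu|<\frac12$. As $4\zeta$ is odd, $\lambda=2\nu+2+4\zeta$ is not an eigenvalue of $H_\mu$. By the resolvent identity, $I+\kappa F(\zeta)$ has the bounded inverse $I-\kappa y^{-1}(H_\mu-\lambda)^{-1}y^{-1}$ (the Birman--Schwinger principle). So the self-adjoint operator $F(\zeta)$ has its spectrum in $[-N,N]$, and \eqref{F} holds.

Now let $\zeta=\xi+i\eta$ with $\xi\in\Gamma$. Taking adjoints, we may assume $\eta>0$. Write $F(\zeta)=X+iY$ with $X,Y$ self-adjoint. By \eqref{exp}, $Y\ge0$. For $x=j-\xi$ the number $\epsilon_0=\cot\pi x=\tan\pi x$ equals $\pm1$ and does not depend on $j$. We sum the identity
\[
\frac{x^2+\eta^2}{(m^2+\eta^2)(x-m)}=\frac1{x-m}+\frac{x+m}{m^2+\eta^2}
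\]
symmetrically over $m\in\Z$, and then over $m\in\frac12+\Z$. The sums of $(x-m)^{-1}$ are $\pi\epsilon_0$ and $-\pi\epsilon_0$. Those of $(m^2+\eta^2)^{-1}$ are $Z_0=\frac\pi\eta\coth\pi\eta$ and $Z_1=\frac\pi\eta\tanh\pi\eta$. In view of \eqref{exp}, we obtain
\begin{align*}
\frac1{Z_0}\sum_{m\in\Z}\frac{F(\xi+m)}{m^2+\eta^2}&=X+\epsilon_0\tanh(\pi\eta)\,Y,\\
\frac1{Z_1}\sum_{m\in\frac12+\Z}\frac{F(\xi+m)}{m^2+\eta^2}&=X-\epsilon_0\coth(\pi\eta)\,Y .
\end{align*}
The sums in $j$ and $m$ may be exchanged because $\sum_m(m^2+\eta^2)^{-1}|x-m|^{-1}\le C_\eta/(1+|x|)$. The left sides are averages of operators of norm at most $N$. Hence there is $k>0$ with $\|X+kY\|\le N$ and $\|X-k^{-1}Y\|\le N$.

Given unit vectors $f_1,f_2$, put $p=\frac12(f_1+f_2)$ and $q=\frac12(f_1-f_2)$. The Cauchy--Schwarz inequality for $Y\ge0$ gives
\begin{align*}
\re\langle F(\zeta)f_1,f_2\rangle&\le\langle Xp,p\rangle-\langle Xq,q\rangle+2|\langle Yp,q\rangle|\\
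&\le\langle(X+kY)p,p\rangle-\langle(X-k^{-1}Y)q,q\rangle\le N(\|p\|^2+\|q\|^2)=N .
\end{align*}
This proves \eqref{F}.
\end{proof}

\section{Proof of Theorem \ref{main}}\label{s3}

After a translation, $t_0=0$, and \eqref{par} and \eqref{axis} hold on a time interval $(-3T_1,3T_1)$. Fix $\beta\in\frac{n+1}2+\Z$ with
\[
K+\frac n2-2\le\beta<K+\frac n2-1 .
\]
If $C_1$ is large enough, \eqref{K} implies $\beta\ge\beta_0$ and
\begin{equation}\label{gamma}
\gamma:=\beta-C_0\beta^{3/4}>M .
\end{equation}
From now on constants may depend on $u$ and $\beta$. We first record what interior regularity gives.

\begin{lemma}\label{reg}
The functions $u$ and $\nabla u$ are continuous for $x\ne0$, and for $R'<R$,
\begin{equation}\label{fin}
\int_{B_{R'}\times(-2T_1,2T_1)}\big(|x|^{-2\beta-2}|u|^2+|x|^{-2\beta}|\nabla u|^2\big)<\infty .
\end{equation}
Moreover, $\|u(\cdot,0)\|_{H^1(\{r<|x|<2r\})}=O(r^k)$ for every $k$.
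\end{lemma}

\begin{proof}
On a parabolic cylinder of radius $r/2$ centred at a point with $r\le|x|\le2r$, the function $u$ solves $Pu=Vu$ with $|V|\le4M/r^2$. We rescale and use the interior $W^{2,1}_p$ estimates and the Sobolev embedding, see \cite{L}. These give the continuity. On the concentric cylinder of half the radius, they bound $\|\nabla u\|_{L^2}$ by $C/r$ times the $L^2$ norm of $u$ on the full cylinder. They also bound the $C^{1,1/2}$ norm of $u(\cdot,t)$ by a fixed power of $1/r$ times the same quantity.

Summing over cylinders with bounded overlap, we get
\[
\int_{\{r<|x|<2r\}\times(-2T_1,2T_1)}\big(|u|^2+r^2|\nabla u|^2\big)=O(r^{n+2K}).
\]
As $2\beta+2<n+2K$, this yields \eqref{fin}. The last assertion follows by interpolating between the $C^{1,1/2}$ bound and the flatness of $u(\cdot,0)$ in $L^2$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Fix $0<R_2<R_1<R$. For $t\le0$ let $w=\psi(x)\eta(t)u$. Here $\psi\in C_0^\infty(B_R)$ equals $1$ on $B_{R_1}$, and $\eta$ is smooth, equal to $1$ for $t\ge-T_1$ and to $0$ for $t\le-2T_1$. Then
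\[
|Pw|\le M|x|^{-2}|w|+|G|,\qquad G=Pw-\psi\eta Pu .
\]
The function $G$ is supported where $|x|\ge R_1$ or $t\le-T_1$, and $\int|x|^{2-2\beta}|G|^2<\infty$ by \eqref{fin}.

We next extend $w$ to positive times. Use a dyadic partition of unity to write $w(\cdot,0)=\sum_jw_j$, with $w_j$ supported where $|x|\sim2^{-j}$. By Lemma \ref{reg}, $\|w_j\|_{H^1}=O(2^{-jk})$ for every $k$. Put $\tilde w=\sum_j\psi_j\,e^{t\Delta}w_j$, where the $\psi_j$ are dilates of a fixed annular cutoff and $\psi_j=1$ on $\operatorname{supp}w_j$. The norm of $e^{t\Delta}w_j$ in $H^{2,1}(\R^n\times(0,1))$ is at most $C\|w_j\|_{H^1}$, so
\begin{equation}\label{ext}
\int_{\R^n\times(0,1)}|x|^{-k}\big(|\tilde w|^2+|\nabla\tilde w|^2+|P\tilde w|^2\big)<\infty\qquad\text{for every }k .
\end{equation}
Let $\chi$ be smooth, with $\chi(0)=1$ and $\chi=0$ on $[\frac12,\infty)$. For $0<\delta<1$ define $w^\delta=w$ for $t\le0$ and $w^\delta=\chi(t/\delta)\tilde w$ for $t>0$. The traces at $t=0$ agree, so $w^\delta\in H^{2,1}_{loc}$ off the axis.

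As in \cite{EFV}, we shift the pole of the weight, and apply \eqref{est} to $w^\delta$ with $\Phi_\delta(x,t)=\Phi(x,t-\delta)$. To justify this, cut off the region $|x|<\epsilon$ and mollify. The resulting errors tend to zero with $\epsilon$ by \eqref{fin} and \eqref{ext}. On the support of $w^\delta$, for $t>0$,
\[
\Phi_\delta\le C_\alpha|x|^{-2\beta}\delta^{-\alpha}e^{-|x|^2/4\delta}\le C_\alpha\,\delta^3|x|^{-2\beta-2\alpha-6}.
\]
By \eqref{ext}, positive times therefore contribute $O(\delta)$ to the right side of \eqref{est}. For $t<0$ the potential term is finite by \eqref{fin}, and we absorb it using \eqref{gamma}:
\[
(\gamma-M)\Big(\int_{t<0}\Phi_\delta\frac{|w|^2}{|x|^2}\Big)^{1/2}\le\Big(\int_{t<0}\Phi_\delta|x|^2|G|^2\Big)^{1/2}+C_\alpha\delta^{1/2}.
\]
The maximum of $\lambda^{-\alpha}e^{-R_1^2/4\lambda}$ over $\lambda>0$ is $(4\alpha/eR_1^2)^\alpha$, which exceeds $T_1^{-\alpha}$ for large $\alpha$. Hence $\Phi_\delta\le C|x|^{-2\beta}(4\alpha/eR_1^2)^\alpha$ on the support of $G$, with $C$ independent of $\alpha$ and $\delta$. Letting $\delta\to0$, and using Fatou's lemma and $W_\beta\ge1$, we arrive at
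\[
\int_{t<0}|t|^{-\alpha}e^{-\frac{|x|^2}{4|t|}}|w|^2\le C\Big(\frac{4\alpha}{eR_1^2}\Big)^\alpha .
\]

Let $I_\alpha=\big(-\frac{R_1^2}{4\alpha},-\frac{R_1R_2}{4\alpha}\big)$. On $B_{R_2}\times I_\alpha$ we have $w=u$, and the weight is at least $(4\alpha/R_1^2)^\alpha e^{-\alpha R_2/R_1}$. Therefore
\[
\frac1{|I_\alpha|}\int_{B_{R_2}\times I_\alpha}|u|^2\le C\alpha\,e^{-\alpha(1-R_2/R_1)}\longrightarrow0\qquad\text{as }\alpha\to\infty .
\]
By continuity, $u(x,0)=0$ for $0<|x|<R_2$. Since $R_2<R$ is arbitrary, the theorem follows.
\end{proof}

\begin{proof}[Proof of Corollary \ref{baire}]
Fix $K$ as in \eqref{K}. For $m\in\mathbb N$ let $E_m$ be the set of $t\in(0,T)$ such that $\int_{B_r}|u(x,t)|^2dx\le mr^{n+2K}$ for all $r\le R/2$. It is closed in $(0,T)$, by Fatou's lemma and the continuity of $u$ off the axis. If $u(\cdot,t)$ is flat, then $t$ belongs to some $E_m$. If $t$ is also an interior point of $E_m$, Theorem \ref{main} applies on a small interval around $t$ and gives $u(\cdot,t)\equiv0$. So the times in question lie in the union of the nowhere dense sets $\partial E_m$. Under the hypothesis of the second assertion, Baire's theorem shows that $u(\cdot,t)\equiv0$ for a dense set of $t$, and thus $u\equiv0$.
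\end{proof}

\section{Proof of Theorem \ref{sharp}}\label{s4}

We work in $B_{1/2}\times(-\frac12,\frac12)$, with the flat slice at $t=0$. As in classical counterexamples to unique continuation, see for instance \cite{Me}, the solution passes through model solutions of higher and higher degree. Our models are parabolically homogeneous of complex degree. For the properties of Bessel and Kummer functions used below, see \cite[\S\S 10.6, 10.17, 13.2, 13.7]{O}. Set
\[
\ell=K+1,\qquad\nu=\ell+a=K+\frac n2,\qquad M_0=\sqrt{\nu^2-\tfrac14},\qquad\mu=M_0-\tfrac12 .
\]
Then
\[
M_0<\nu,\qquad\mu^2=\nu^2-M_0,\qquad(\mu+1)^2=\nu^2+M_0,\qquad\mu-a>K .
\]
Let $Y(\omega)=(\omega_1+i\omega_2)^\ell$, a spherical harmonic of degree $\ell$. Fix a smooth $0\le\chi\le1$ with $\chi=1$ on $(-\infty,1]$ and $\chi=0$ on $[2,\infty)$.

\begin{proof}[Proof of Theorem \ref{sharp}]
\emph{Step 1: a profile without zeros.} Let $L_0=\partial_s^2+\rho^2-\nu^2$, where $\rho=e^s$, and put
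\[
\cJ=J_\mu(\rho)+iJ_{\mu+1}(\rho),\qquad\cH=e^{i\pi(\nu-\mu)/2}H^{(1)}_\nu(\rho).
\]
Bessel's equation and the recurrence relations give
\[
L_0\cH=0,\qquad L_0\cJ=-M_0\overline{\cJ},\qquad\cJ'=(i\rho-\tfrac12)\cJ+M_0\overline{\cJ}.
\]
By the last equation, $\cJ$ has no zeros and $|\partial_s^j\cJ|\le C_j(\nu+\rho)^j|\cJ|$. By Hankel's expansions, $|\cJ|\sim(2/\pi\rho)^{1/2}$ and $\partial_s^j(\cJ-\cH)=O(\rho^{j-3/2})$ as $\rho\to\infty$. For large $S$ define
\[
v=\cH+\chi(s/S)(\cJ-\cH).
\]
Then $L_0v=-M_0\chi(s/S)\overline{\cJ}+\mathcal E$, where $\mathcal E$ is supported in $[S,2S]$ and $\partial_s^j\mathcal E=O(S^{-1}\rho^{j-1/2})$. We can therefore fix $S$ so large that $v$ has no zeros and, with $V=L_0v/v$,
\begin{equation}\label{p1}
\sup|V|<\nu,
\end{equation}
and, for $j\le2$ and an absolute constant $C$,
\begin{equation}\label{p2}
\im\frac{v'}v\ge\frac\rho2-C\nu,\qquad\Big|\partial_s^j\frac{v'}v\Big|\le C(\nu+\rho)^{j+1},\qquad|\partial_s^jV|\le C\nu(\nu+\rho)^j .
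\end{equation}
The bounds \eqref{p2} are needed only for the real example.

\emph{Step 2: homogeneous solutions.} We use the variables \eqref{var}, now for any large real $\alpha$. Let $\delta>0$ and $\tilde\alpha=\alpha(1+i\delta)$, and take $\tau=2\alpha\delta$, so that $L=L_0+i\delta\rho^2-z^2$. The equation $L\Psi=0$ has the decaying solution
\[
\Psi_\alpha=c_\alpha z^{\nu/2}e^{-z/2}U(A,\nu+1,z),\qquad A=\frac{\nu+1-\tilde\alpha}2,
\]
where $U$ is Kummer's function of the second kind. It has no zeros, because
\begin{equation}\label{flux}
\im(\overline{\Psi}_\alpha\Psi_\alpha')(s)=\delta\int_s^\infty\rho^2|\Psi_\alpha|^2>0 .
\end{equation}
Choose $c_\alpha$ so that $\Psi_\alpha=\cH$ at $s=2S$.

We claim that $\Psi_\alpha\to\cH$ in $C^\infty([2S,2S+1])$ if first $\alpha\to\infty$ and then $\delta\to0$. Indeed, divide $\Psi_\alpha$ by the length of its Cauchy data at $2S$. Every subsequential limit as $\alpha\to\infty$ is a nonzero solution of $(L_0+i\delta\rho^2)\Psi=0$, and $\int_{2S}^\infty\rho^2|\Psi|^2<\infty$ by \eqref{flux}. It is thus a multiple of $H^{(1)}_\nu(\sqrt{1+i\delta}\,\rho)$, since the other solutions grow exponentially in $\rho$. The claim follows.

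Define
\[
v_\alpha=\Psi_\alpha+\chi(s-2S+1)(v-\Psi_\alpha),\qquad V_\alpha=Lv_\alpha/v_\alpha .
\]
Then $V_\alpha=0$ for $s\ge2S+1$, and $V_\alpha-V\to0$ in $C^2(\R)$ in the same iterated limit. We fix $\delta$, and then $\alpha_0\ge\nu+1$, so that the following holds uniformly for $\alpha\ge\alpha_0$: the function $v_\alpha$ has no zeros, $V_\alpha$ satisfies \eqref{p1}, and for $s\le2S+1$ we have $z\le1$ and \eqref{p2} for $v_\alpha,V_\alpha$. By \eqref{conj}, the function
\[
f_\alpha(r,t)=r^{-a}|t|^{\frac{\tilde\alpha-1}2}e^{z/2}v_\alpha(s)
\]
satisfies $r^2P(f_\alpha Y)=V_\alpha f_\alpha Y$. It is parabolically homogeneous of degree $\lambda(\alpha)=\tilde\alpha-\frac n2$.

For large $z$, $f_\alpha$ is a multiple of $r^{\lambda}z^AU(A,\nu+1,z)$. The function $z^AU$ is entire in $A$ and has an asymptotic expansion $1+c_1/z+\cdots$ in a sector around the positive axis, locally uniformly in $A$. So it is smooth in $(A,1/z)$ up to $1/z=0$, that is, up to $t=0$. For small $\rho$, $v_\alpha=\cJ$ is $\rho^\mu$ times a function which is smooth and nonzero at $\rho=0$. In the coordinates
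\[
\xi=-\tfrac12\log(r^2+|t|),\qquad\theta=re^\xi\in[0,1],
\]
we can therefore write
\[
f_\alpha=\theta^{\mu-a}\exp\big(-\lambda(\alpha)\xi+\Theta(\alpha,\theta)\big),\qquad\Theta\in C^\infty([\alpha_0,\infty)\times[0,1]).
\]

\emph{Step 3: raising the degree.} Let $\alpha(\xi)$ be smooth and nondecreasing, with $\alpha(0)=\alpha_0$ and $\alpha(\xi)\to\infty$. For $t\le0$ and $\xi\ge0$ define
\[
f=\theta^{\mu-a}\exp\Big(-\int_0^\xi\lambda(\alpha(\xi'))\,d\xi'+\Theta(\alpha(\xi),\theta)\Big),\qquad u=fY .
\]
Then $r^2Pu=\mathcal Vu$, where, with $m=r\partial_r\log f$,
\[
\mathcal V=r\partial_rm+m^2+(n-2)m-\ell(\ell+n-2)-r^2\partial_t\log f .
\]
Let $D$ stand for either of the vector fields
\[
r\partial_r=-\theta^2\partial_\xi+\theta(1-\theta^2)\partial_\theta,\qquad r^2\partial_t=\tfrac12\theta^2(\partial_\xi+\theta\partial_\theta).
\]
Note that $D\log\theta$ is a polynomial in $\theta$. Hence each of $D^jm$ and $D^j\mathcal V$, $j\le2$, is a polynomial in the first four derivatives of $\alpha(\xi)$, with coefficients smooth in $(\alpha,\theta)\in[\alpha_0,\infty)\times[0,1]$. Its constant term is the same quantity computed for $f_\alpha$ with $\alpha$ frozen.

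Let $\alpha(\xi)$ pass from $\alpha_0+k$ to $\alpha_0+k+1$ over a sufficiently long interval, for each $k=0,1,\dots$. In this way we can make $D^jm$ and $D^j\mathcal V$ differ from their frozen values by less than any prescribed positive continuous function of $\alpha$. In particular we can arrange that $|\mathcal V|\le\nu$, which is \eqref{par} with $M=K+\frac n2$. We can also arrange that $|\alpha'(\xi)\,\partial_\alpha\Theta|\le1$, and then
\[
0<|f|\le C\theta^K\exp\Big(-\int_0^\xi\big(\alpha(\xi')-\tfrac n2-1\big)d\xi'\Big)\qquad\text{for }r>0 .
\]
Consequently $|u|\le Cr^K$, while $f(r,0)$ is nonzero and $O(r^k)$ for every $k$.

\emph{Step 4: a real solution.} In this step $C,c$ depend only on $n$. Let $x'=(x_1,x_2)$. For $x'\ne0$ write $u=|u|e^{i\Xi}$, and put
\[
q=q_1+iq_2=\frac{\mathcal V}{r^2},\qquad N^2=|\nabla\Xi|^2=\frac{\ell^2}{|x'|^2}+\frac{(\im m)^2}{r^2},\qquad\mathcal P=P+2\nabla\log|u|\cdot\nabla .
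\]
The equation $Pu=qu$ gives $\mathcal P\Xi=q_2$. Define
\[
g=\frac{q_2}{4N^2},\qquad\varphi=g\sin2\Xi,\qquad\tilde u=e^\varphi\re u .
\]
Direct computation shows that
\begin{align*}
e^{-\varphi}P\tilde u&=(q_1+\mathcal P\varphi+|\nabla\varphi|^2)\,|u|\cos\Xi-(q_2+2\nabla\varphi\cdot\nabla\Xi)\,|u|\sin\Xi,\\
q_2+2\nabla\varphi\cdot\nabla\Xi&=2\cos\Xi\,\big(q_2\cos\Xi+2\sin\Xi\;\nabla g\cdot\nabla\Xi\big),\\
\mathcal P\varphi&=(\mathcal Pg-q_2)\sin2\Xi+(4\nabla g\cdot\nabla\Xi+2gq_2)\cos2\Xi .
\end{align*}
Thus $P\tilde u$ contains the factor $|u|\cos\Xi$. Since $\nu/r^2\le CN^2$, we obtain $|\varphi|\le C$ and $|P\tilde u|\le C\nu r^{-2}|\tilde u|$ as soon as
\begin{equation}\label{g}
N^2|g|+N|\nabla g|+|\mathcal Pg|\le C\nu/r^2 .
\end{equation}

To check \eqref{g}, compute $s$ with $\alpha=\alpha(\xi)$, and suppose first that $s\le2S+1$. On frozen quantities $D$ acts as $\partial_s$ or $2z\partial_s$. So \eqref{p2} and Step 3 give $rN\ge c(\nu+\rho)$, and then $|D^jm|\le C(rN)^{j+1}$ and $|D^j\mathcal V|\le C\nu(rN)^j$. As $1/r\le1/|x'|\le N$, it follows that, for $j\le2$,
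\begin{gather*}
|\nabla\log|u||\le CN,\qquad|\nabla^jN^2|\le CN^{2+j},\qquad|\partial_tN^2|\le CN^4,\\
|\nabla^jq|\le C\nu r^{-2}N^j,\qquad|\partial_tq|\le C\nu r^{-2}N^2 .
\end{gather*}
These imply \eqref{g}. For $s\ge2S+1$ the first line holds with a constant $C(\alpha)$ which is locally bounded in $\alpha$. There $V_\alpha=0$, so by Step 3 we can make the constant in the second line as small a function of $\alpha$ as we wish. Then \eqref{g} holds again.

Finally, near $\{x'=0,\ x\ne0\}$ we have $\nabla^j\tilde u=O(|x'|^{\ell-j})$ for $j\le2$ and $\tilde u_t=O(|x'|^{\ell-2})$. As $\ell\ge3$, these derivatives extend continuously by zero. So $\tilde u$ solves \eqref{par} for $x\ne0$, $t<0$, with $M=C(n)K$. It satisfies $|\tilde u|\le C|u|$ and has the same zeros as $\re u$.

\emph{Step 5: continuation to $t>0$.} Let $w$ be either $u$ or $\tilde u$, and let $w_0=\chi(2|x|)w(x,0)$. For $t>0$ put $w=e^{t\Delta}w_0$. Since $|w_0|\le C|x|^\ell$, the heat kernel bounds give $|w|\le C(|x|+\sqrt t)^\ell$, and $|\nabla^\ell w|\le C$ for $|x|\le\sqrt t$.

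The function $w_0$ changes sign under the rotation by $\pi/\ell$ in the $x'$ plane. Hence so do $w(\cdot,t)$ and its Taylor polynomials at $x=0$, which therefore contain no terms of degree less than $\ell$. It follows that $|w|\le C|x|^\ell$ for $t>0$.

The extended function is continuous, satisfies $|w|\le C|x|^K$ with $K\ge2$, and solves \eqref{par} for $x\ne0$, $t\ne0$. So the distribution $Pw$ has no part carried by $\{t=0\}$ or by the axis, and it is a bounded function. Thus $w\in H^{2,1}_{loc}$, and a translation in time completes the proof.
\end{proof}

\end{document}
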